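\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\numberwithin{equation}{subsection}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\hh}{{\mathbb H}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\srG}{{\mathscr G}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\Mtilde}{\widetilde{M}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Xbar}{\overline{X}}
\DeclareMathOperator{\End}{End}
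\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[Twistor weights and the maximum principle]{Twistor weights of parabolic connections and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simpson proved that a rank $2$ tame harmonic bundle on a punctured curve, with irreducible spectral curve and distinct KMS spectrum elements, defines a section of the Deligne-Hitchin groupoid whose normal bundle is a mixed twistor structure of weights $0,1,2$. His argument rests on the purity theorem for the cohomology of twistor $\mathcal D$-modules. We give a proof that uses neither twistor $\mathcal D$-modules nor $L^2$ Hodge theory. A Cauchy integral in the twistor parameter and the maximum principle show that the middle graded piece has no summand of degree greater than $1$. Serre duality gives the opposite bound.
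\end{abstract}

\maketitle

\section{Introduction}

A solution of Hitchin's equations on a compact Riemann surface \cite{Hitchin} determines a line in a twistor space, with normal bundle a sum of copies of $\Oo_{\pp^1}(1)$ \cite{HKLR}. Deligne described this space by glueing two moduli spaces of $\lambda$-connections, see \cite{hfnac}. On a punctured surface the residues can move too, and they contribute copies of $\Oo_{\pp^1}(2)$. Simpson showed this in rank $1$ in \cite{weighttwo} and in rank $2$ in \cite{tgps}.

Our purpose is to give a more elementary proof of the main theorem of \cite{tgps}. We recall the groupoid that appears in it, state the theorem in \S\ref{secresult}, and compare the methods in \S\ref{secmethod}.

\subsection{The Deligne-Hitchin groupoid}
\label{secgroupoid}

Fix a compact connected Riemann surface $Y$, a nonempty finite set $D\subset Y$, and a point $x$ of $X:=Y-D$. The space $\Mtilde_{\rm Hod}(X)$ parametrizes tuples $(\lambda,\Ee,\nabla,F,\beta)$. Here $\Ee$ is a rank $2$ bundle on $Y$, $\nabla$ is a $\lambda$-connection with logarithmic poles on $D$, $F_y\subset\Ee_y$ is a residue-invariant line for each $y\in D$, and $\beta:\Ee_x\cong\cc^2$ is a framing. The endomorphisms of $(\Ee,\nabla,F)$ are required to be scalar, and when $\lambda=0$ the spectral curve is required to be irreducible of degree $2$. At a given $y$, let $e_1,e_2$ be the eigenvalues of the residue on $F_y$ and $\Ee_y/F_y$.

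The Hecke-gauge groupoid $\srG_{\rm Hod}$ has two generators for each $y$.
\begin{itemize}
\item The invertible operation $H_y$ replaces $\Ee$ by $\ker(\Ee\to\Ee_y/F_y)$, and $F_y$ by the image of $\Ee(-y)$. It sends $(e_1,e_2)$ to $(e_2+\lambda,e_1)$.
\item The operation $P_y$, defined when $e_1\neq e_2$, replaces $F_y$ by the other eigenline.
\end{itemize}
The relations are that $P_y^2=1$, that $H_y^2$ is central, and that operations at different points commute. Words modulo the relations thus form the group $(\zz^2\rtimes S_2)^D$. It acts on the pairs $(e_1,e_2)$ by permutations and by translations in $\lambda\zz^2$.

For $\lambda\neq0$ the flat sections form a framed local system on $X$. Applying $P_y$ if necessary, we may suppose $e_2-e_1\notin\lambda\zz_{<0}$. By the method of Frobenius, $F_y$ then extends uniquely to a $\nabla$-invariant line bundle near $y$, holomorphically in any parameters. This gives a line in the local system near $y$, with monodromy $\exp(-2\pi i e_1/\lambda)$. The framed local system with these lines is the {\em Betti datum}. It is considered up to exchanging the two eigenlines at punctures where the monodromy has distinct eigenvalues.

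Do the same on the conjugate curve $\Xbar$, with parameter $\mu$. The étale groupoid
$$
M_{\rm DH}=\bigl(\Mtilde_{\rm Hod}(X)\sqcup\Mtilde_{\rm Hod}(\Xbar),\ \srG_{\rm DH}\bigr)\longrightarrow\pp^1
$$
consists of the two Hecke-gauge groupoids, together with one arrow between points of the two pieces whenever $\mu=\lambda^{-1}$ and the Betti data agree. (The convention $\mu=-\lambda^{-1}$ of \cite{tgps} is obtained by multiplying $\mu$-connections by $-1$.) A section of $M_{\rm DH}$ is a collection of holomorphic families over open sets covering $\pp^1$, related by a cocycle of arrows.

The construction of $M_{\rm DH}$ is carried out in \cite{tgps}. We take it as the setting for the theorem, and use only the description of points and arrows just given.

\subsection{The mixed twistor property}
\label{secresult}

Let $(E,\partial,\dbar,\varphi,\varphi^\dagger,h)$ be a tame harmonic bundle of rank $2$ on $X$. The assumptions are those of \cite{tgps}.

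\begin{hypothesis}
\label{hyp}
The spectral curve of $\varphi$ is irreducible of degree $2$. At every $y\in D$, the two elements of the KMS spectrum (see \S\ref{secprolong}) are distinct in $(\rr/\zz)\times\cc$.
\end{hypothesis}

\begin{theorem}[Simpson]
\label{main}
Under Hypothesis \ref{hyp}, the harmonic bundle and a framing $\beta:E_x\cong\cc^2$ determine a canonical {\em preferred section} $\rho:\pp^1\to M_{\rm DH}$. Let $T_\rho:=\rho^*T(M_{\rm DH}/\pp^1)$, filtered by
$$
0=W_{-1}\subset W_0\subset W_1\subset W_2=T_\rho ,
$$
where $W_0$ consists of the changes of framing and $W_1$ of the vectors that fix the eigenvalues of the residues. Then $(T_\rho,W)$ is a mixed twistor structure: for $k=0,1,2$, the bundle $W_k/W_{k-1}$ is a direct sum of copies of $\Oo_{\pp^1}(k)$.
\end{theorem}

\subsection{The method and earlier work}
\label{secmethod}

The difficulty lies in $V:=W_1/W_0$. In \cite{tgps} the deformation complex is compared with a complex of $L^2$ sections, and the Deligne glueing is compared with the sesquilinear pairing of an $\mathscr R$-triple. This identifies $V$ with the cohomology of a pure twistor $\mathcal D$-module. Its purity is then a theorem of Sabbah and Mochizuki \cite{Sabbah,Mochizuki}, proved by $L^2$ Hodge theory.

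Simpson extended the result to any rank in \cite{opencurve}. For related results with quasi-unipotent or unipotent monodromy see \cite{Bakker,Tran}; the latter again relies on twistor $\mathcal D$-modules. Another approach to the weight $1$ property is the construction of hyperkähler metrics by gauge theory in weighted Sobolev spaces \cite{Konno,Nakajima,BiquardBoalch}.

We prove two statements instead:
\begin{enumerate}
\item[(A)] $V\cong V^*\otimes\Oo_{\pp^1}(2)$;
\item[(B)] a section of $V$ that vanishes at $0$ and at $\infty$ is zero.
\end{enumerate}
Write $V=\bigoplus\Oo_{\pp^1}(n_i)$. Then (B) gives $n_i\le1$, so (A) gives $2-n_i\le1$, and every $n_i$ equals $1$.

Statement (A) is Serre duality. For (B), represent the section locally on $\pp^1$ by $1$-forms on $X$. These differ by differentials of {\em bounded} endomorphisms, and a Cauchy integral in $\lambda$ patches them into a single form. By Liouville's theorem this form is independent of $\lambda$, and by the maximum principle it is zero. We never need to know that a cohomology class has a harmonic representative. The only result quoted about tame harmonic bundles is the local prolongation theorem, Theorem \ref{prolong}, which is needed already to define $\rho$.

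The local construction of $\rho$, the deformation complexes, and the computations in weights $0$ and $2$ follow \cite{tgps,weighttwo}; we include the proofs. The pairing in (A) is the usual twisted symplectic form \cite{HKLR}, discussed for parabolic bundles in \cite{HHM}. The subharmonicity in \S\ref{secmax} is standard, cf.\ \cite{hbnc}. The proof of (B) is modeled on the vanishing theorem for instanton bundles, where cohomology with a twist by $\Oo(-2)$ becomes the kernel of a positive Laplacian \cite{HitchinLinear}.

\section{Harmonic bundles and logarithmic connections}

On $E$, and likewise on $\End(E)$, put
$$
\DD'':=\dbar+\varphi,\qquad \DD':=\partial+\varphi^\dagger,\qquad \DD_\lambda:=\DD''+\lambda\DD' .
$$
Hitchin's equations say that $\DD_\lambda^2=0$ for all $\lambda$. The $(0,1)$ part of $\DD_\lambda$ defines a holomorphic bundle $E^\lambda$ on $X$, and the $(1,0)$ part is a $\lambda$-connection $\nabla$ on it. A section killed by $\DD_\lambda$ is called {\em flat}.

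Exchanging $\DD'$ and $\DD''$ gives the conjugate harmonic bundle on $\Xbar$. Its operator is
\begin{equation}
\label{conj}
\DD^\dagger_\mu=\DD'+\mu\DD''=\mu\DD_\lambda\qquad(\mu=\lambda^{-1}).
\end{equation}
Everything proved for $X$ applies to $\Xbar$, and we mark objects on that side with a dagger.

A {\em holomorphic family} of sections or forms is one that is smooth in all variables and holomorphic in $\lambda$. A family of sections is {\em bounded} if its $h$-norm is bounded, locally uniformly in $\lambda$.

\subsection{Prolongation}
\label{secprolong}

Let $z$ be a coordinate on a small disk $\Delta$ centered at $y\in D$. For $b\in\rr$, let $E^\lambda_b$ be the sheaf on $\Delta$ of holomorphic sections of $E^\lambda$ whose norm is $O(|z|^{-b-\epsilon})$ for all $\epsilon>0$. Thus $E^\lambda_{b-1}=zE^\lambda_b$. Call $b$ a {\em parabolic weight at $\lambda$} if $E^\lambda_b\neq E^\lambda_{<b}$. For $u=(a,\alpha)\in\rr\times\cc$ put
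$$
\fp(\lambda,u):=a+2\,{\rm Re}(\lambda\overline\alpha),\qquad
\fe(\lambda,u):=\alpha-a\lambda-\overline\alpha\lambda^2,\qquad
u^\dagger:=(-a,\overline\alpha).
$$
The following local statement is due to Simpson \cite{hbnc} for $\lambda=0,1$ and to Mochizuki in general \cite[\S\S7.2--7.3, 8.6--8.8, 11.2]{Mochizuki}. See also \cite[Lemma 6.10]{HertlingSevenheck}.

\begin{theorem}
\label{prolong}
Let $E$ be a tame harmonic bundle of any rank.
\begin{enumerate}
\item[(a)] Each $E^\lambda_b$ is a vector bundle on which $\nabla$ is logarithmic. Let $\Sigma^\lambda$ be the set, with multiplicities, of pairs $(b,e)$ such that $e$ is an eigenvalue of the residue on $E^\lambda_b/E^\lambda_{<b}$. Then $\Sigma^\lambda$ is the image of the {\em KMS spectrum} $\Sigma:=\Sigma^0$ under $u\mapsto(\fp(\lambda,u),\fe(\lambda,u))$. The KMS spectrum of the conjugate bundle is the image of $\Sigma$ under $u\mapsto u^\dagger$.
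\item[(b)] $\End(E)^\lambda_c$ consists of the endomorphisms that take $E^\lambda_b$ into $E^\lambda_{b+c}$ for all $b$.
\item[(c)] Suppose $b$ is not a parabolic weight at $\lambda_0$. For a small disk $U$ around $\lambda_0$, the family $E^\lambda$ extends to a vector bundle $E_b$ on $U\times\Delta$ with restrictions $E^\lambda_b$. Its sections are $O(|z|^{-b-\epsilon})$ locally uniformly in $\lambda$.
\end{enumerate}
\end{theorem}

By Laurent expansion in a frame, a holomorphic family that lies in $E_b^\lambda$ for each $\lambda$ is a section of $E_b$.

In our case $\Sigma$ consists of two distinct orbits of $\zz\cdot(1,0)$, with representatives $u_1,u_2$. The map $u\mapsto(\fp,\fe)$ is injective, since $\fe+\lambda\fp=(1+|\lambda|^2)\alpha$. For $\lambda\neq0$ set
$$
\fq(\lambda,u):=\fp(\lambda,u)+{\rm Re}\bigl(\fe(\lambda,u)/\lambda\bigr)={\rm Re}(\lambda\overline\alpha+\alpha/\lambda).
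$$
This depends only on the orbit of $u$. With $\mu=\lambda^{-1}$ we have
\begin{equation}
\label{symmetry}
\fe(\mu,u^\dagger)/\mu=-\fe(\lambda,u)/\lambda,\qquad \fq(\mu,u^\dagger)=\fq(\lambda,u).
\end{equation}

Say that $\lambda\in\cc^*$ is {\em generic} if $\fe(\lambda,u_2-u_1)/\lambda\notin\zz$ at every puncture. The notion is the same for $X$ and $\Xbar$. By Hypothesis \ref{hyp}, this function of $\lambda$ is either nonconstant or a constant outside $\zz$. Hence the nongeneric points of $\pp^1$, among which we count $0$ and $\infty$, can accumulate only at $0$ and $\infty$.

\subsection{The maximum principle}
\label{secmax}

Irreducibility of the spectral curve is used only through the following observation: a holomorphic endomorphism $f$ of $E^0$ that commutes with $\varphi$ and has a constant eigenvalue $c$ is equal to $c$. Otherwise $\ker(f-c)$ would be a $\varphi$-invariant line bundle, and the characteristic polynomial of $\varphi$ would split.

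\begin{lemma}
\label{max}
Let $f$ be a smooth section of $\End(E)$.
\begin{enumerate}
\item[(a)] If $f$ is defined and bounded on $X$ and $\DD'\DD''f=0$, then $f$ is a constant scalar. This applies in particular to bounded flat sections.
\item[(b)] If $\lambda\neq0$, and $f$ is flat on $0<|z|\le r$ with $|f|=O(|z|^{-\epsilon})$ for all $\epsilon>0$, then $|f|\le\max_{|z|=r}|f|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write ${\rm ad}\,\varphi=\Phi\,dz$ locally, and let $f_z,f_{\bar z}$ be the covariant derivatives for the unitary connection $\partial+\dbar$. Since $\DD''\DD'=-\DD'\DD''$, the equation $\DD'\DD''f=0$ gives both $(f_{\bar z})_z=\Phi^*\Phi f$ and $(f_z)_{\bar z}=\Phi\Phi^*f$. So $w:=|f|^2$ satisfies
\begin{equation}
\label{bochner}
w_{z\bar z}=|f_z|^2+|f_{\bar z}|^2+|\Phi f|^2+|\Phi^*f|^2 .
\end{equation}
This holds for flat $f$, because $\DD'\DD''=\DD'\DD_\lambda$.

In (a), $w$ is bounded and subharmonic. It extends subharmonically to $Y$, so it is constant. By \eqref{bochner}, $f$ is parallel and commutes with $\varphi$, and the observation above applies.

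In (b), suppose $f\neq0$. We have $f_z=-\lambda^{-1}\Phi f$ and $f_{\bar z}=-\lambda\Phi^*f$, so $w_z=-(\lambda^{-1}+\overline\lambda)\langle\Phi f,f\rangle$. Both $|\Phi f||f|$ and $|\Phi^*f||f|$ are at least $|\langle\Phi f,f\rangle|$. Therefore
$$
w\,w_{z\bar z}\ge(2+|\lambda|^2+|\lambda|^{-2})\,|\langle\Phi f,f\rangle|^2=|w_z|^2 .
$$
Thus $\log w+\epsilon\log|z|$ is subharmonic, and it tends to $-\infty$ at the puncture. Apply the maximum principle and let $\epsilon\to0$.
\end{proof}

\subsection{The preferred section}

Let $U\subset\cc$ be a small disk. A {\em model} over $U$ is a family $(\Ee,\nabla,F,\beta)$ obtained as follows. On $U\times X$ it is $(E^\lambda,\nabla)$ with the given framing. Near each $y$ we take $\Ee=E_b$ for some $b$, with representatives $u_1,u_2$ such that $p_i:=\fp(\lambda,u_i)$ lies in $(b-1,b)$ throughout $U$. Put $e_i:=\fe(\lambda,u_i)$. The line is of one of two types:
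\begin{enumerate}
\item[(I)] $p_1<c<p_2$ on $U$ for a constant $c$, and $F_y$ is the image of $E_c$;
\item[(II)] $e_1\neq e_2$ on $U$, and $F_y$ is the $e_1$-eigenline of the residue.
\end{enumerate}
In both cases the residue acts on $F_y$ by $e_1$. Since $(p_1,e_1)\neq(p_2,e_2)$, models exist near every point of $\cc$.

\begin{lemma}
\label{simple}
Fix a model and $\lambda\in U$. If $\lambda\neq0$, an endomorphism of $(\Ee,\nabla,F)$ near $y$ satisfies the bound of Lemma \ref{max}(b). For any $\lambda$, the global endomorphisms are scalar. Thus a model is a section $U\to\Mtilde_{\rm Hod}(X)$.
\end{lemma}

\begin{proof}
A sheaf $E^\lambda_c$ strictly between $E^\lambda_{b-1}$ and $E^\lambda_b$ corresponds to a residue-invariant line in $\Ee_y$. In type (I) this line is $F_y$, and in type (II) it is one of the two eigenlines. Either way it is preserved by the endomorphism. So the endomorphism lies in $\End(E)^\lambda_0$, and Lemma \ref{max}(b) applies if $\lambda\ne0$. Lemma \ref{max}(a) then shows that global endomorphisms are scalar. For $\lambda=0$, a global endomorphism has constant eigenvalues since $Y$ is compact, so it is scalar by the observation in \S\ref{secmax}.
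\end{proof}

\begin{proposition}
\label{prefsec}
Any two models, on $X$ or on $\Xbar$, are related on their overlap by a unique family of arrows of $\srG_{\rm DH}$. The collection of all models is therefore a section $\rho:\pp^1\to M_{\rm DH}$.
\end{proposition}

\begin{proof}
Arrows between the two pieces are unique by definition. Within one piece, a family of arrows is locally a fixed element of $(\zz^2\rtimes S_2)^D$, and this is determined by its effect on the eigenvalues at a generic $\lambda$. Uniqueness implies the cocycle condition. It also lets us prove existence near a single point $\lambda_0$, one puncture at a time.

Consider two models on $X$. If $p_1=p_2$ at $\lambda_0$, both are of type (II), and they differ by a power of $H_y^2$ and possibly $P_y$. Otherwise, after applying $P_y$ if necessary, both are of type (I) near $\lambda_0$. As $H_y$ changes the pair $(b,c)$ to $(c,b-1)$, they then differ by a power of $H_y$. The same holds on $\Xbar$.

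It remains to find, near $\lambda_0\in\cc^*$, one model on each side with the same Betti data. The framed local systems agree by \eqref{conj}. So we need only compare the lines at a puncture where $n:=(e_2-e_1)/\lambda$ is an integer at $\lambda_0$.

Number the orbits so that $\fq(\lambda_0,u_1)\le\fq(\lambda_0,u_2)$, and choose representatives with $0\le p_2-p_1<1$ at $\lambda_0$. At that point
$$
n+(p_2-p_1)=\fq(\lambda_0,u_2)-\fq(\lambda_0,u_1)\ge0,
$$
so $n\ge0$. Equality in the display would force $n=0$ and $p_1=p_2$, hence $u_1=u_2$, so the numbering is unambiguous. Take a model with these $u_1,u_2$. Since $n\ge0$, its Betti line near $\lambda_0$ has monodromy $\exp(-2\pi i\,\fe(\lambda,u_1)/\lambda)$.

By \eqref{symmetry}, the same rule on $\Xbar$ selects the orbit of $u_1^\dagger$. Taking account of the reversed orientation, it gives a line with the same monodromy. The two lines coincide for generic $\lambda$, and by continuity at $\lambda_0$ as well.
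\end{proof}

This proves the first assertion of Theorem \ref{main}.

\section{Tangent spaces and their weights}

\subsection{Deformations, and the weights zero and two}
\label{secdef}

Fix a model over $U$. Let $Q\subset\End(\Ee)$ be the sheaf of endomorphisms preserving the lines $F_y$, and let $Q'\subset Q$ consist of those that act by zero on each $F_y$ and $\Ee_y/F_y$. Put $K:=\Omega^1_Y(\log D)$. A commutator of triangular matrices is strictly triangular, so $\nabla Q\subset Q'\otimes K$. We obtain complexes in degrees $0,1$
$$
C_T:=[Q(-x)\to Q\otimes K],\qquad C_x:=[Q(-x)\to Q'\otimes K],
$$
$$
C:=[Q\to Q'\otimes K].
$$
A first order deformation with $\lambda$ fixed changes the transition functions by a cocycle in $Q(-x)$, and the connection by a compatible cochain in $Q\otimes K$. So, as usual, the fiber of $T_\rho$ is $\hh^1(C_T)$.

Compute $\hh^1(C)$ by the Dolbeault resolution. A class is given by a $\DD_\lambda$-closed form $\omega$, where $\omega^{0,1}$ is a smooth form on $Y$ with values in the vector bundle $Q$ and $\omega^{1,0}$ is a smooth section of $Q'\otimes K$. It is taken modulo $\DD_\lambda g$ for smooth sections $g$ of $Q$. Over $X$ the corresponding deformation is $\DD_\lambda+t\omega$, with $t^2=0$.

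The trace identifies $Q'\otimes K$ with $Q^*\otimes\Omega^1_Y$. By Stokes' theorem on $Y$,
\begin{equation}
\label{pairing}
(\omega,\omega')\mapsto\int_X\tr(\omega\wedge\omega')
\end{equation}
pairs $\hh^i(C)$ with $\hh^{2-i}(C)$. The pairing is perfect, by Serre duality for the two terms of $C$ and the five lemma. Lemma \ref{simple} gives $\hh^0(C)=\cc$, so the trace identifies $\hh^2(C)$ with $H^1(\Omega^1_Y)=\cc$.

The inclusions of $C_x$ in $C$ and in $C_T$ now give $\hh^2(C_x)=\hh^2(C)$ and exact sequences
$$
0\to\cc\to\End(E_x)\to\hh^1(C_x)\to\hh^1(C)\to0,
$$
$$
0\to\hh^1(C_x)\to\hh^1(C_T)\stackrel{\dot e}{\longrightarrow}\bigoplus_{y\in D}\cc^2\to\cc\to0 .
$$
Here $\dot e$ is the variation of the eigenvalues. The next map is the sum of the coordinates, because the trace takes it to the connecting map of the residue sequence $0\to\Omega^1_Y\to K\to\cc^D\to0$.

Since Euler characteristics are constant, all these spaces have dimension independent of $\lambda$. By Grauert's theorem they are the fibers of the corresponding direct images on $U$, which are vector bundles. We conclude that
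$$
W_0=\End(E_x)/\cc,\qquad V:=W_1/W_0=\hh^1(C),\qquad W_2/W_1=\Bigl\{\textstyle\sum\dot e=0\Bigr\}.
$$

\begin{proposition}
\label{zerotwo}
The subbundles $W_k$ are compatible with the glueing, and
$$
W_0\cong\Oo_{\pp^1}^{\oplus3},\qquad W_2/W_1\cong\Oo_{\pp^1}(2)^{\oplus(2|D|-1)}.
$$
\end{proposition}

\begin{proof}
All arrows commute with change of framing, so $W_0$ is the constant bundle $\End(E_x)/\cc$. Label the components of $\dot e$ by the orbits in the KMS spectra. They are then unchanged by $H_y$ and $P_y$. Between $X$ and $\Xbar$, the eigenvalues of monodromy match by $\exp(-2\pi ie/\lambda)=\exp(2\pi ie^\dagger/\mu)$. Hence $\dot e=-\lambda^2\dot e^\dagger$ in each component, for generic $\lambda$ and so for all $\lambda\in\cc^*$. This is a transition function for $\Oo_{\pp^1}(2)$, and it preserves the condition $\sum\dot e=0$.
\end{proof}

\subsection{Bounded primitives}

The next lemma contains all that we need about deformations near the punctures.

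\begin{lemma}
\label{primitive}
Fix a model.
\begin{enumerate}
\item[(a)] For generic $\lambda$, a flat section of $\End(E)$ on a punctured disk around $y$ extends to a section of $Q$, and satisfies the bound of Lemma \ref{max}(b).
\item[(b)] A germ of section of $V$ is represented, over some disk $U$, by a holomorphic family $\omega$ of closed forms, of type $(1,0)$ near $D$, with the following property. Near any generic $\lambda_1\in U$ and any $y\in D$, we have $\omega=\DD_\lambda k$ for a bounded holomorphic family $k$ of sections of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda$ near a generic point, the method of Frobenius gives a frame $v_1,v_2$ of $\Ee$ near $y$, holomorphic in $(\lambda,z)$, with $\nabla v_i=e_iv_i\,dz/z$. The vector $v_1$ spans $F_y$. The matrix units $m_{ij}:v_j\mapsto v_i$ satisfy
\begin{equation}
\label{monomial}
\nabla(z^nm_{ij})=(e_i-e_j+n\lambda)\,z^nm_{ij}\,dz/z .
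\end{equation}
The factors are bounded away from zero, except when $i=j$ and $n=0$. By Laurent expansion a flat section is a constant diagonal matrix, so it lies in $Q$. Lemma \ref{simple} gives the rest of (a).

For (b), cover $Y$ by the Stein open sets $X$ and $\Delta_y$, where the $\Delta_y$ are disjoint disks. The germ is given by a \v{C}ech cocycle, holomorphic in $\lambda\in U$. This consists of sections $\theta_X$ and $\theta_y$ of $Q'\otimes K$ on these open sets, and sections $g_y$ of $Q$ on the punctured disks, with $\theta_X-\theta_y=\nabla g_y$. Near $y$ put
$$
N:=Q'\ \text{ in type (I)},\qquad N:=z\End(\Ee)\ \text{ in type (II)}.
$$
We may assume $\theta_y\in N\,dz/z$. Indeed, in type (II) the residue of $\theta_y$ lies in $\Hom(\Ee_y/F_y,F_y)$, where the residue of $\nabla$ acts by the unit $e_1-e_2$. It can therefore be removed by a coboundary.

Let $\chi_y$ have compact support in $\Delta_y$ and equal $1$ near $y$. Then
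$$
\omega:=\theta_X-\sum_y\DD_\lambda(\chi_yg_y)
$$
is a Dolbeault representative, equal to $\theta_y$ near $y$. For $\lambda$ near $\lambda_1$, the sections of $N$ are the convergent series in a certain set of monomials $z^nm_{ij}$, which does not include $m_{11}$ or $m_{22}$. Dividing term by term according to \eqref{monomial} gives $k\in N$ with $\nabla k=\theta_y$.

It remains to see that $k$ is bounded. In type (I), $N$ takes $E_b$ to $E_c$ and $E_c$ to $E_{b-1}$, so it lowers parabolic weights by at least $\min(p_2-p_1,\,1+p_1-p_2)$. In type (II) it takes $E_b$ to $E_{b-1}$, so it lowers them by at least $1-|p_1-p_2|$. These numbers are positive. By Theorem \ref{prolong}(b) and (c), near $\lambda_1$ we have $N\subset\End(E)_{-\delta}$ for a small $\delta>0$, and the sections of this bundle are bounded.
\end{proof}

\begin{corollary}
\label{compact}
Let $\lambda$ be generic. Every class in $V_\lambda$ has a representative with compact support in $X$. A class whose representative is $\DD_\lambda$-exact on $X$ is zero.
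\end{corollary}

\begin{proof}
Subtract $\DD_\lambda(\chi k)$ at each puncture, with $\chi$ a suitable cutoff function. If the resulting form is $\DD_\lambda g$ on $X$, then $g$ is flat near $D$, so it extends to a smooth section of $Q$.
\end{proof}

\subsection{Glueing and duality}

Let $\lambda\in\cc^*$. A form $\omega^\dagger$ in a model on $\Xbar$ gives the deformation
$$
\DD^\dagger_\mu+t\omega^\dagger=\mu\,(\DD_\lambda+t\lambda\omega^\dagger).
$$
Accordingly, a {\em representative} of an element of $V_\lambda$ will now mean either a form $\omega$ from a model on $X$, or the form $\lambda\omega^\dagger$ from a model on $\Xbar$.

\begin{lemma}
\label{glue}
Two representatives $\omega,\omega'$ of the same element of $V_\lambda$ differ by a $\DD_\lambda$-exact form on $X$.
\end{lemma}

\begin{proof}
Lift the element to $W_1$. The arrows of $\srG_{\rm DH}$ do not change the framed local system on $X$. So the local systems $\ker(\DD_\lambda+t\omega)$ and $\ker(\DD_\lambda+t\omega')$ are related by an isomorphism that is the identity modulo $t$. It extends to a smooth gauge transformation $1+tg$, and $\omega-\omega'=\DD_\lambda g$.
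\end{proof}

\begin{proposition}
\label{duality}
There is a perfect pairing $V\otimes V\to\Oo_{\pp^1}(2)$.
\end{proposition}

\begin{proof}
In each model, on either side, \eqref{pairing} is a perfect pairing; we always use the orientation of $X$. It is holomorphic in $\lambda$, since for the forms of Lemma \ref{primitive}(b) the integrand vanishes near $D$.

For generic $\lambda$ we may compute it with compactly supported forms, by Corollary \ref{compact}. For closed forms with compact support, Stokes' theorem shows that the integral vanishes if either form is exact on $X$. By Lemma \ref{glue}, the pairings of two models on the same side therefore agree, and the pairing on $X$ is $\lambda^2$ times the pairing on $\Xbar$. These identities extend by continuity to nongeneric $\lambda$.
\end{proof}

\subsection{Globalization over the twistor line}

\begin{proposition}
\label{vanishing}
A holomorphic section $s$ of $V$ with $s(0)=0$ and $s(\infty)=0$ is zero.
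\end{proposition}

\begin{proof}
{\em Local representatives.} Cover $\pp^1$ by finitely many open sets $U_i$ on which $s$ has representatives $\omega_i$ given by Lemma \ref{primitive}(b). On $U_0\ni0$, apply the lemma to $s/\lambda$ and multiply by $\lambda$, so that $\omega_0$ vanishes at $\lambda=0$. On $U_\infty\ni\infty$, do the same with $s/\mu$ on $\Xbar$, so that $\omega_\infty=\lambda\omega^\dagger$ is holomorphic at $\infty$.

We may shrink the $U_i$ so that all overlaps consist of generic points. To do this, remove small closed disks around $0$ and $\infty$ from all the sets except $U_0$ and $U_\infty$ respectively. Finitely many nongeneric points lie outside these disks. Delete each of them from all but one of the sets containing it.

\smallskip

{\em A bounded cocycle.} For $\lambda\in U_i\cap U_j$ with $i\ne j$, Lemma \ref{glue} gives a solution on $X$ of
$$
\DD_\lambda g_{ij}=\omega_i-\omega_j .
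$$
Global flat sections are scalar, by Lemmas \ref{primitive}(a) and \ref{simple}. So there is exactly one solution with $\tr g_{ij}(x)=0$. With $g_{ii}:=0$, these solutions form a cocycle.

Each $g_{ij}$ is a holomorphic family. Indeed, it is obtained from $g_{ij}(x)$ by solving a linear differential equation along paths. Single-valuedness and the trace condition are finitely many linear equations for $g_{ij}(x)$. They have holomorphic coefficients and a unique solution for each $\lambda$, so Cramer's rule applies.

Each $g_{ij}$ is also bounded. Near a puncture, and locally in $\lambda$, write $\omega_i=\DD_\lambda k_i$ and $\omega_j=\DD_\lambda k_j$ with $k_i,k_j$ bounded. This is Lemma \ref{primitive}(b), combined with \eqref{conj} for a model on $\Xbar$. Then $g_{ij}-k_i+k_j$ is flat. By Lemma \ref{primitive}(a) its norm is at most its maximum on a fixed circle $|z|=r$, and this maximum is continuous in $\lambda$.

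\smallskip

{\em Splitting the cocycle.} Let $\psi_l$ be a smooth partition of unity on $\pp^1$ subordinate to the covering. The families $\gamma_i:=\sum_l\psi_lg_{il}$ are smooth and bounded, and $\gamma_i-\gamma_j=g_{ij}$. Hence $\kappa:=\partial\gamma_i/\partial\overline\lambda$ is independent of $i$. It vanishes for $\lambda$ near $\infty$, and its norm is bounded on $\pp^1\times X$. Working in each fiber of $\End(E)$, put
$$
g_i(\lambda):=\gamma_i(\lambda)-\frac1\pi\int_{\cc}\frac{\kappa(\zeta)}{\lambda-\zeta}\,dA(\zeta),
$$
where $dA$ is Lebesgue measure. The kernel $1/(\pi\lambda)$ is a locally integrable fundamental solution of $\partial/\partial\overline\lambda$. So the $g_i$ are bounded holomorphic families, and they satisfy
$$
g_i-g_j=g_{ij},\qquad g_\infty(\infty)=0 .
$$

\smallskip

{\em Conclusion.} The forms $\omega_i-\DD_\lambda g_i$ agree on the overlaps. They are holomorphic in $\lambda$, including at $\infty$ because $g_\infty$ vanishes there. By Liouville's theorem, applied at each point of $X$, they are equal to a single form $\eta$ independent of $\lambda$.

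We have $(\DD''+\lambda\DD')\eta=0$ for all $\lambda$, so $\DD'\eta=0$. Setting $\lambda=0$ gives $\eta=-\DD''f$, where $f:=g_0(0)$ is bounded on $X$. Thus $\DD'\DD''f=0$. By Lemma \ref{max}(a), $f$ is a constant scalar, so $\eta=0$.

It follows that each $\omega_i=\DD_\lambda g_i$ is exact on $X$. By Corollary \ref{compact}, $s$ vanishes at every generic $\lambda$, hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{prefsec} constructs $\rho$, and Proposition \ref{zerotwo} treats $W_0$ and $W_2/W_1$. By the Birkhoff-Grothendieck theorem, $V\cong\bigoplus\Oo_{\pp^1}(n_i)$. A summand of degree at least $2$ would have a nonzero section vanishing at $0$ and $\infty$, so $n_i\le1$ by Proposition \ref{vanishing}. By Proposition \ref{duality} the collection of degrees is invariant under $n\mapsto2-n$. Hence $n_i=1$ for all $i$.
\end{proof}

\end{document}
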